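\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\Hom}{\textnormal{Hom}}
\providecommand{\SP}{\textnormal{SP}}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\Q}{\mathbb{Q}}
\providecommand{\RP}{\mathbb{RP}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corl}{Corollary}
\newcommand{\introref}{main}
\newtheorem*{introthm}{Theorem \ref{\introref}}
\newtheorem*{introcorl}{Corollary \ref{\introref}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{A Freed--Hopkins--Teleman theorem for nilpotent $n$-tuples}
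\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the twisted equivariant $K$-theory of $\Hom(\Gamma,G)$, with integer coefficients, for a finitely generated nilpotent group $\Gamma$ and a compact connected Lie group $G$. We show that at positive level it reduces to a theory in which only the finite component groups of the stabilizers appear. For $\Gamma=\Z$ this recovers the additive form of the Freed--Hopkins--Teleman computation. For commuting $n$-tuples in $U(m)$, $SU(m)$ and $Sp(m)$ we obtain a formula for all $n$ and $m$, torsion included. For commuting pairs in any simply connected simple group the answer is a free abelian group of explicit rank. The formula extends to inertia spaces and proves a conjecture of Adem, Cantarero and G\'omez. In the last part we compute the untwisted equivariant $K$-theory of the commuting varieties of all compact Lie algebras, and their integral equivariant cohomology in the unitary case.
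\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated group and $G$ a compact connected Lie group, with maximal torus $T$ and Weyl group $W$. A choice of $n$ generators embeds $\Hom(\Gamma,G)$ in $G^n$ as a closed subspace, on which $G$ acts by conjugation. For nilpotent $\Gamma$ and $G=SU(2)$, Antol\'in-Camarena and Villarreal \cite{AV} described this space completely, and asked what happens in higher rank. There the rational cohomology of the identity component is known \cite{Baird,BS}, but torsion is poorly understood. Even the integral homology of $\Hom(\Z^n,U(m))$ is unknown \cite{AGG}; see \cite{Grit} for the equivariant cohomology when $n=2$, and \cite{GH} for the torsion primes.

In this paper we determine an invariant that does see torsion, in all ranks: twisted equivariant $K$-theory. For $\Gamma=\Z$ this is the group that Freed, Hopkins and Teleman identified with the Verlinde algebra \cite{FHT}. For $\Gamma=\Z^n$ the closest earlier work is that of Adem, Cantarero and G\'omez \cite{ACG}. They computed the $E_2$-term of a spectral sequence converging to its rationalization, and conjectured that the spectral sequence collapses.

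Let $\tau\in H^3_G(G;\Z)$ be a twisting. We call it \emph{positive} if the bilinear form that it defines on the Lie algebra $\ft$ of $T$ comes from an invariant inner product. For $G$ simple and simply connected, these are the twistings of level $k>0$. We pull $\tau$ back to $\Hom(\Gamma,G)$ by evaluating at an element $\gamma\in\Gamma$. Every stabilizer then has a central extension, which is split on Lie algebras. We call a representation of this extension \emph{flat} if the Lie algebra of the stabilizer acts by zero. A flat representation is thus a projective representation of the finite group of components. We write $K^*_\flat$ for the $K$-theory built from flat representations alone (Definition \ref{def:flat}). All $K$-theory has compact supports, and homomorphisms from $\R$ are continuous.

\renewcommand{\introref}{main}
\begin{introthm}
Let $\Gamma$ be a finitely generated nilpotent group, and let $\gamma\in\Gamma$ have infinite order in the abelianization. For every compact connected Lie group $G$ and every positive twisting $\tau$,
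\[K_G^{\tau+*}(\Hom(\Gamma,G))\cong K_\flat^*(\Hom(\Gamma\times\R,G)).\]
\end{introthm}

The left side involves infinitely many irreducible representations of each stabilizer of positive dimension. The right side involves finitely many, and at most one for a connected stabilizer. This is what makes calculations possible.

The proof applies equally to the inertia space $\Lambda Y=\{(g,y)\mid gy=y\}$ of a $G$-space $Y$, with the twisting pulled back from $G$. The answer involves a finite $W$-set $T_\tau\subset T$. For $G$ simple and simply connected, $T_\tau$ consists of the elements $\exp(\lambda/k)$, where $\lambda$ is a weight and $\ft^*\cong\ft$ by the basic inner product.

\renewcommand{\introref}{inertia}
\begin{introthm}
Suppose that $\pi_1(G)$ is torsion-free and $\tau$ is positive. Let $Y$ be a $G$-space whose stabilizers are connected, of maximal rank, and have torsion-free fundamental group. Then
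\[K_G^{\tau+*}(\Lambda Y)\cong K^*\big((T_\tau\times Y^T\times\ft)/W\big).\]
In particular, if $G$ is a product of groups $U(m)$, $SU(m)$ and $Sp(m)$, then for all $n\geq1$
\[K_G^{\tau+*}(\Hom(\Z^n,G))\cong\bigoplus_{u\in T_\tau/W}K^*\big((T^{n-1}\times\ft)/W_u\big).\]
\end{introthm}

Here $W_u$ is the stabilizer of $u$, and the right sides are ordinary $K$-groups, with no twisting and no group action. The regular $u$ index a basis of the Verlinde algebra. The singular $u$ contribute nothing when $n=1$, and they carry all of the torsion for larger $n$. Comparing dimensions gives:

\renewcommand{\introref}{collapse}
\begin{introcorl}
The collapse conjecture of Adem, Cantarero and G\'omez is true.
\end{introcorl}

For $U(m)$ the formula becomes the $K$-theory of a symmetric product, and it has $p$-torsion exactly when $n\geq3$ and $p\leq m$ (Corollary \ref{unitary}). For nilpotent $n$-tuples in $SU(2)$ we write out the groups in Corollary \ref{su2}. For pairs we can treat all types, including those with disconnected centralizers.

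\renewcommand{\introref}{pairs}
\begin{introthm}
Let $G$ be simple and simply connected of rank $r$, with comarks $a_0=1,a_1,\ldots,a_r$, and let $\tau$ have level $k>0$. Then $K_G^{\tau+*}(\Hom(\Z^2,G))$ is free abelian of total rank
\[\sum_{\lambda}2^{|I(\lambda)|-1}\gcd\{a_i\mid i\in I(\lambda)\},\]
where $\lambda$ runs through the solutions of $\sum_{i=0}^r a_i\lambda_i=k$ in non-negative integers, and $I(\lambda)=\{i\mid\lambda_i\neq0\}$.
\end{introthm}

The last section is about the variety $C_n(\fg)$ of commuting $n$-tuples in the Lie algebra of $G$, which models $\Hom(\Z^n,G)$ near the trivial homomorphism. Here no twisting is needed. The rational equivariant $K$-theory was computed by Adem and G\'omez \cite{AG} for products of the groups $U(m)$, $SU(m)$ and $Sp(m)$.

\renewcommand{\introref}{variety}
\begin{introthm}
Let $n\geq1$.
\begin{enumerate}
\item For every compact connected Lie group $G$, $K_G^*(C_n(\fg))\cong\bigoplus_\lambda K^*(\ft^n/W_\lambda)$, where $\lambda$ runs through the dominant weights.
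\item For $G=U(m)$, the equivariant cohomology with compact supports is
\[H^*_{G,c}(C_n(\fg);\Z)\cong\bigoplus_{\lambda_1\geq\cdots\geq\lambda_m\geq0}H_c^{*-2\sum\lambda_i}(\ft^n/W_\lambda;\Z).\]
\end{enumerate}
\end{introthm}

The $K$-theory results all come from Proposition \ref{key}. We filter a $C^*$-algebra that defines the theory by the length of highest weights. Multiplying a homomorphism by a one-parameter subgroup of its centralizer changes this length at a constant rate. It follows that every layer of the filtration except the first is Morita equivalent to a cone. Filtering by highest weights, and using multiplicity one to recognize the layers, is borrowed from Higson's work on the Mackey analogy \cite{Higson}. The covering of $T$ by twisted weights comes from \cite{FHT}.

\begin{remark}
Our isomorphisms are additive, and we do not determine the $R(G)$-module structure. The method also needs a non-zero level. It does not compute the untwisted $K$-theory or the integral homology of $\Hom(\Z^n,G)$ itself.
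\end{remark}

\section{Extreme weights of compact Lie groups}

We begin with highest weight theory for possibly disconnected groups. This is classical (compare \cite[Chapter 1]{Vogan}), but we prove it in the form that we need.

Let $H$ be a compact Lie group with an invariant inner product on $\fh$. Let $\widetilde H$ be a central extension of $H$ by $U(1)$, with an $H$-equivariant linear splitting $s\colon\fh\to\widetilde\fh$. Equivariance implies that $s$ is a homomorphism of Lie algebras. A tilde over a subgroup denotes its preimage. A \emph{representation} of $\widetilde H$ is always finite-dimensional and unitary, with $U(1)$ acting by scalar multiplication.

For a representation $\sigma$ and $\zeta\in\fh$, put $\dot\sigma(\zeta)=(2\pi i)^{-1}d\sigma(s\zeta)$. Using the inner product, we view the weights of $\dot\sigma$ on a Cartan subalgebra as vectors in that subalgebra. We call $\xi\in\fh$ a \emph{weight} of $\sigma$ if it is a weight for one, hence every, Cartan subalgebra containing it. Let
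\[|\sigma|=\max\{\|\dot\sigma(\zeta)\|\mid\zeta\in\fh,\ |\zeta|\leq1\}.\]
This is the greatest length of a weight, and weights of this length are called \emph{extreme}.

Write $H_\xi$ for the stabilizer of $\xi$. A \emph{scalar pair} $(\xi,\nu)$ consists of $\xi\in\fh$ and an irreducible representation $\nu$ of $\widetilde H_\xi$ with $\dot\nu(\zeta)=\langle\xi,\zeta\rangle$ for all $\zeta\in\fh_\xi$. Finally, fix $\delta>0$ with $2\delta\leq|\alpha|^2$ for all roots $\alpha$ of $\fh$.

\begin{lemma}\label{weights}
Let $\sigma$ be an irreducible representation of $\widetilde H$ and let $\xi$ be a weight of $\sigma$.
\begin{enumerate}
\item Either $\xi$ is extreme, or $|\sigma|^2\geq|\xi|^2+\delta$.
\item If $\xi$ is extreme, exactly one irreducible constituent $\nu$ of $\sigma|\widetilde H_\xi$ has $\xi$ as a weight. It has multiplicity one, and $(\xi,\nu)$ is a scalar pair.
\item This defines a bijection from the isomorphism classes of irreducible representations of $\widetilde H$ to the $H$-conjugacy classes of scalar pairs.
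\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible constituents of $\sigma|\widetilde H^0$ are conjugate under $H$. So their highest weights all have length $|\sigma|$, and the extreme weights of $\sigma$ form a single $H$-orbit.

Choose simple roots $\alpha_i$ that make $\xi$ dominant. Let $\mu$ be the highest weight of a constituent in which $\xi$ occurs. Then $\mu-\xi=\sum n_i\alpha_i$ with integers $n_i\geq0$, and
\[|\mu|^2-|\xi|^2=\sum n_i\langle\alpha_i,\mu+\xi\rangle.\]
The $i$-th term is a non-negative integer multiple of $|\alpha_i|^2/2$. This proves (1).

Now let $\xi$ be extreme and let $V$ be the space of $\sigma$. By the Cauchy--Schwarz inequality, the weight space $V_\xi$ is the eigenspace of $\dot\sigma(\xi)$ for the eigenvalue $|\xi|^2$. So it is independent of the Cartan subalgebra and is stable under $\widetilde H_\xi$. Any $\zeta\in\fh_\xi$ lies in a Cartan subalgebra together with $\xi$, and therefore acts on $V_\xi$ by $\langle\xi,\zeta\rangle$.

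Let $U$ be the irreducible representation of $\widetilde H^0$ with extreme weight $\xi$. Then $\dim U_\xi=1$, and $V_\xi$ lies in the $U$-isotypic part of $V$. The stabilizer in $H$ of the class of $U$ is $H'=H^0H_\xi$. By Clifford theory, the $U$-isotypic part of $V$ is an irreducible representation of $\widetilde H'$ that determines $\sigma$. For $U$-isotypic representations $V',V''$ of $\widetilde H'$, restriction is an $H_\xi$-equivariant isomorphism $\Hom_{\widetilde H^0}(V',V'')\to\Hom(V'_\xi,V''_\xi)$. Taking invariants gives
\[\Hom_{\widetilde H'}(V',V'')\cong\Hom_{\widetilde H_\xi}(V'_\xi,V''_\xi).\]
Hence $V_\xi$ is irreducible and determines $\sigma$. This proves (2) and the injectivity in (3).

Conversely, let $(\xi,\nu)$ be a scalar pair. A maximal torus of $\widetilde H_\xi$ acts on $\nu$ by a character of weight $\xi$, so a representation $U$ as above exists. The group $H^0\cap H_\xi$ is connected, so its preimage acts on $\nu$ and on $U_\xi$ by the same character. By Frobenius reciprocity, $U$ occurs in the restriction to $\widetilde H^0$ of the representation of $\widetilde H$ induced from $\nu$. Let $\sigma$ be an irreducible constituent of this induced representation that contains $U$. Then $\xi$ is an extreme weight of $\sigma$, and $\sigma$ contains $\nu$. So $\sigma$ maps to $(\xi,\nu)$.
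\end{proof}

\section{Twisted $K$-theory and flat representations}

In this section $G$ is any compact Lie group with an invariant inner product on $\fg$. Throughout the paper, $G$-spaces are locally compact, Hausdorff and second countable, with finitely many orbit types. In particular, one number $\delta$ serves in Lemma \ref{weights} for all stabilizers of a given space. We say that a $G$-space has \emph{constant rank} if its stabilizers all have the same rank.

A twisting $\tau$ on $X$ is a $G$-locally trivial bundle of algebras of compact operators $\mathbb K(\cH_x)$ \cite{AS,Meinrenken}. The projective action of $G_x$ on $\cH_x$ defines a central extension $\widetilde G_x$. We always stabilize by tensoring with $\mathbb K(L^2(G)\otimes\ell^2)$, so that $\cH_x$ contains every irreducible representation of $\widetilde G_x$ infinitely often. Let $A(X)$ be the $C^*$-algebra of invariant sections that vanish at infinity. By the Green--Julg theorem,
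\[K_G^{\tau+*}(X)=K_*(A(X)),\]
with degrees taken modulo $2$.

A twisting on $X\times[0,1]$ is isomorphic to the pullback of its restriction to $X\times\{0\}$ \cite{Lashof}. In particular, the central extensions along a path with constant stabilizer $H$ are identified by continuity. The identification is canonical because $\Hom(H,U(1))$ is discrete.

The algebra $A(X)$ is a $C_0(X/G)$-algebra. Its fibre at the orbit of $x$ is
\[\mathbb K(\cH_x)^{G_x}=\bigoplus_\sigma\mathbb K\big(\Hom_{\widetilde G_x}(\sigma,\cH_x)\big),\]
where $\sigma$ runs through the irreducible representations of $\widetilde G_x$. So $A(X)$ is liminal, and its irreducible representations $\pi_{x,\sigma}$ are indexed by the set $\widehat X$ of $G$-orbits of pairs $(x,\sigma)$. A locally closed subset $\Omega$ of the spectrum $\widehat X$ determines a subquotient $A(\Omega)$. This is an ideal if $\Omega$ is open, and a quotient if $\Omega$ is closed.

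The topology of such spectra is studied in \cite{EE}. We need only the following criterion, in which a trivialization of $\tau$ over a slice $S$ at $x$ is used to view $\widetilde G_y$ as a subgroup of $\widetilde G_x$ for $y\in S$.

\begin{quote}
(O) A set $\Omega\subset\widehat X$ is open if every $(x,\sigma)\in\Omega$ has a trivializing slice $S$ such that $(y,\sigma')\in\Omega$ whenever $y\in S$ and $\sigma'$ occurs in $\sigma|\widetilde G_y$.
\end{quote}

To see this, multiply the projection onto a copy of $\sigma$ in $\cH_x$ by a $G_x$-invariant bump function on $S$, and extend equivariantly. The resulting element of $A(X)$ is non-zero at $(x,\sigma)$ and vanishes outside $\Omega$.

\begin{defi}\label{def:splitting}
A \emph{splitting} of $\tau$ is a $G$-equivariant family of linear splittings $s_x\colon\fg_x\to\widetilde\fg_x$ with the following property. Each $x$ has a trivializing slice $S$ and a continuous map $\eta\colon S\to\fg$ with $\eta(x)=0$, such that for every representation $\sigma$ of $\widetilde G_x$ and every $y\in S$, the restriction $\sigma_y$ of $\sigma$ to $\widetilde G_y$ satisfies
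\begin{equation}\label{eq:local}
\dot\sigma_y(\zeta)=\dot\sigma(\zeta)+\langle\eta(y),\zeta\rangle\qquad(\zeta\in\fg_y).
\end{equation}
\end{defi}

Splittings pull back along $G$-maps. The trivial twisting has an obvious splitting, with $\eta=0$, which we also call trivial.

\begin{lemma}\label{closed}
Let $X$ carry a twisting with a splitting.
\begin{enumerate}
\item For every continuous invariant function $c$ on $X$, the set $\{(x,\sigma)\mid|\sigma|<c(x)\}$ is open in $\widehat X$.
\item Suppose that $X$ has constant rank, and let $\xi\colon X\to\fg$ be a $G$-map with $\xi(x)\in\fg_x$. Then
\[E=\{(x,\sigma)\mid\xi(x)\text{ is a weight of }\sigma\}\]
is closed, and $Z=\{(x,\sigma)\mid\dot\sigma=\langle\xi(x),\cdot\,\rangle\}$ is open in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:local} we have $|\sigma_y|\leq|\sigma|+|\eta(y)|$, so (1) follows from (O).

For (2), note that $\xi(x)$ is fixed by $G_x$, so it lies in every Cartan subalgebra of $\fg_x$. Suppose that $(x,\sigma)\notin E$, and let $\kappa>0$ be the distance from $\xi(x)$ to the set of weights of $\sigma$. For $y\in S$, a Cartan subalgebra of $\fg_y$ is also one of $\fg_x$, since the ranks agree. On it, the weights of $\sigma_y$ are those of $\sigma$ translated by the projection of $\eta(y)$. None of them equals $\xi(y)$ if $|\eta(y)|+|\xi(y)-\xi(x)|<\kappa$. So the complement of $E$ is open by (O).

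Since $G_x$ fixes $\xi(x)$, Lemma \ref{weights} shows that $Z$ is the part of $E$ where $|\sigma|^2<|\xi(x)|^2+\delta$. This is open in $E$ by (1).
\end{proof}

\begin{defi}\label{def:flat}
A representation $\sigma$ is \emph{flat} if $\dot\sigma=0$. Suppose that the rank of $G_x$ is locally constant on $X$. By Lemma \ref{closed} with $\xi=0$, the pairs $(x,\sigma)$ with $\sigma$ flat form a locally closed subset $X^\flat\subset\widehat X$. We put $K^*_\flat(X)=K_*(A(X^\flat))$.
\end{defi}

The next lemma evaluates this group in all the cases that we will meet.

\begin{lemma}\label{corner}
Let $L$ be a compact Lie group and $D$ a finite group. Let $Y$ be an $(L\times D)$-space of constant rank, with the trivial twisting and splitting. If the stabilizers $L_y$ are connected, then $K^*_\flat(Y)\cong K^*_D(Y/L)$.
\end{lemma}

\begin{proof}
Up to stabilization, $A(Y)$ is the crossed product $C_0(Y)\rtimes(L\times D)$, and $\pi_{y,\sigma}$ acts on the representation of $L\times D$ induced from $\sigma$. Let $p$ be the multiplier projection that averages over $L$. Then $\pi_{y,\sigma}(p)\neq0$ if and only if $\sigma$ has a non-zero $L_y$-fixed vector. As $L_y$ is the identity component of the stabilizer of $y$ in $L\times D$, this happens exactly when $\sigma$ is flat. So $A(Y^\flat)$ is Morita equivalent to the corner cut out by $p$, which is $C_0(Y/L)\rtimes D$.
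\end{proof}

For a $G$-space $X$ put
\[\cL X=\{(x,\xi)\in X\times\fg\mid\xi\in\fg_x\}.\]
This is closed in $X\times\fg$, and we pull twistings and splittings back to it from $X$. The stabilizer of $(x,\xi)$ is $(G_x)_\xi$. It has the same rank as $G_x$, and its roots are among those of $G_x$.

\begin{defi}\label{def:shift}
A \emph{shift} on $X$ is a continuous $G$-equivariant flow on $\cL X$, of the form $\varphi_t(x,\xi)=(x_t,\xi)$, with the following property. If a representation $\nu$ of the extended stabilizer of $(x,\xi)$ is carried by continuity to the representation $\nu_t$ at $(x_t,\xi)$, then
\begin{equation}\label{eq:shift}
\dot\nu_t=\dot\nu+t\langle\xi,\cdot\,\rangle.
\end{equation}
\end{defi}

\begin{prop}\label{key}
Let $X$ carry a twisting $\tau$, a splitting and a shift. If the rank of $G_x$ is locally constant on $X$, then
\[K_G^{\tau+*}(X)\cong K^*_\flat(\cL X).\]
\end{prop}

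\begin{proof}
The flow preserves stabilizers in $\cL X$, hence ranks, so we may assume that $X$ has constant rank.

For $r\geq0$ let $J_r\subset A(X)$ be the ideal given by the open set $\{|\sigma|<r\}$. Then $J_0=0$, and the union of the $J_r$ is dense. Apply Lemma \ref{closed} to $\cL X$ and the map $(x,\xi)\mapsto\xi$. We obtain subsets $Z\subset E$ of $\widehat{\cL X}$, where $Z$ consists of the triples $(x,\xi,\nu)$ such that $(\xi,\nu)$ is a scalar pair for $G_x$. For $r<r'$ put
\[B[r,r')=A\big(Z\cap\{r\leq|\xi|<r'\}\big).\]

\noindent{\bf Step 1:} \emph{If $r'^2\leq r^2+\delta$, then $J_{r'}/J_r$ is Morita equivalent to $B[r,r')$.}

The closed subspace $\{r\leq|\xi|\leq r'\}$ of $\cL X$ is proper over $X$. Pulling back sections and then passing to a quotient gives a homomorphism
\[\psi\colon A(X)\to A\big(E\cap\{r\leq|\xi|\leq r'\}\big).\]
The target contains $B[r,r')$ as an ideal. For a point $(x,\xi,\nu)$ in the spectrum of the target, decomposing $\cH_x$ under $\widetilde G_x$ gives
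\[\pi_{x,\xi,\nu}\circ\psi=\bigoplus_\sigma\pi_{x,\sigma}^{\oplus[\sigma:\nu]},\]
where $[\sigma:\nu]$ is the multiplicity of $\nu$ in $\sigma$. Every $\sigma$ that occurs here has $\xi$ as a weight, because $\nu$ does.

Suppose that such a $\pi_{x,\sigma}$ is non-zero on $J_{r'}$. Then $|\sigma|^2<r'^2\leq|\xi|^2+\delta$. By Lemma \ref{weights}, $\xi$ is extreme, $(\xi,\nu)$ is the scalar pair of $\sigma$, and $[\sigma:\nu]=1$. In particular $\sigma$ is unique, $(x,\xi,\nu)\in Z$, and $|\xi|<r'$. Therefore $C=\psi(J_{r'})$ is contained in $B[r,r')$.

Moreover, each irreducible representation of $B[r,r')$ restricts on $J_{r'}$ to the sum of a single $\pi_{x,\sigma}$ and a zero representation. By Lemma \ref{weights}(3), every point of $\widehat X$ with $r\leq|\sigma|<r'$ is obtained in this way exactly once. Hence $C\cong J_{r'}/J_r$.

Let $C'$ be the hereditary subalgebra of $B[r,r')$ generated by $C$. It is full, since no irreducible representation of $B[r,r')$ vanishes on $C$. Its irreducible representations are those of $B[r,r')$, restricted to the subspaces on which $C$ acts non-degenerately. We have just seen that these remain irreducible and pairwise inequivalent on $C$. By Kaplansky's Stone--Weierstrass theorem \cite[\S11.1]{Dixmier}, a subalgebra of a postliminal $C^*$-algebra with this property is the whole algebra. So $C=C'$. A full hereditary subalgebra is Morita equivalent to the ambient algebra \cite{Brown}, which finishes this step.

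\medskip
\noindent{\bf Step 2:} \emph{If $r>0$, then $K_*(B[r,r'))=0$.}

Put $c=r'/r-1$. The map
\[\{|\xi|=r\}\times[0,c)\to\{r\leq|\xi|<r'\},\qquad((x,\xi),t)\mapsto(x_t,(1+t)\xi)\]
is a $G$-homeomorphism: one reads off $t$ from the length of the second coordinate, rescales, and applies $\varphi_{-t}$. By homotopy invariance, the pullback of the twisting is constant in $t$. By \eqref{eq:shift}, we have $\dot\nu=\langle\xi,\cdot\,\rangle$ if and only if $\dot\nu_t=\langle(1+t)\xi,\cdot\,\rangle$. So $Z$ is constant in $t$ as well, and
\[B[r,r')\cong A\big(Z\cap\{|\xi|=r\}\big)\otimes C_0([0,c)).\]
This is a cone, so its $K$-theory vanishes.

\medskip
\noindent{\bf Step 3:} \emph{We have $B[0,r')\cong A((\cL X)^\flat)$.}

By homotopy invariance, $\varphi_{-1}$ lifts to the twisting. By \eqref{eq:shift}, the lift carries $Z\cap\{|\xi|<r'\}$ onto $(\cL X)^\flat\cap\{|\xi|<r'\}$. The rescaling $(x,\xi)\mapsto(x,\xi/(r'-|\xi|))$ is a $G$-homeomorphism from $\{|\xi|<r'\}$ to $\cL X$. It covers the identity of $X$, so it preserves the twisting and the splitting. The composite of the two maps gives the isomorphism.

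\medskip
Now take $r_j=\sqrt{j\delta}$. By Steps 1 and 2 and the six-term exact sequence, the inclusion $J_{r_j}\subset J_{r_{j+1}}$ is an isomorphism on $K$-theory for every $j\geq1$. By continuity of $K$-theory, $K_*(A(X))\cong K_*(J_{r_1})$. By Steps 1 and 3, this group is $K^*_\flat(\cL X)$.
\end{proof}

\section{Spaces of homomorphisms from nilpotent groups to $G$}

From now on $G$ is connected, and $P$ is the character lattice of $T$. We identify $\pi_1(T)$ with the kernel of $\exp\colon\ft\to T$.

Let $\tau$ be a twisting on $G$ for the conjugation action. For $u\in T$, let $\widetilde T_u$ be the preimage of $T$ in $\widetilde G_u$. The one-dimensional representations of the tori $\widetilde T_u$ form a principal $P$-covering $\mathcal T\to T$, on which $W$ acts. Its monodromy is a homomorphism $\pi_1(T)\to P$, which we view as a bilinear form $b$ on $\ft$.

We call $\tau$ \emph{positive} if $b$ is the restriction of an invariant inner product on $\fg$. We then use this inner product, so that $\pi_1(T)\subset P\subset\ft$. If $G$ is simple and simply connected, then $H^3_G(G;\Z)\cong\Z$. With the appropriate generator, the twisting of level $k$ has $b$ equal to $k$ times the basic inner product \cite[\S3.1]{Meinrenken}. Pulling back along $g\mapsto g^{-1}$ changes the sign of $b$, so negative levels reduce to positive ones.

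\begin{lemma}\label{positive}
A positive twisting has a splitting such that, for every $g\in G$, equation \eqref{eq:local} holds on the slice $\{g\exp v\mid v\in\fg_g\text{ small}\}$ with $\eta(g\exp v)=v$.
\end{lemma}

\begin{proof}
Consider the $P$-equivariant maps $d\colon\mathcal T\to\ft$ that increase by $v$ along every lift of every path $u\exp(tv)$, $0\leq t\leq1$. Such maps exist. Indeed, $\mathcal T$ is the quotient of $\ft\times P$ by the relations $(v+w,\lambda)\sim(v,\lambda+w)$ for $w\in\pi_1(T)$, and we can take $d(v,\lambda)=v+\lambda$. Any two such maps differ by a constant, and by averaging we choose $d$ to be $W$-equivariant.

For $u\in T$, there is a unique splitting $s_u$ of the Lie algebra of $\widetilde T_u$ for which every one-dimensional representation $\chi$ has weight $d(\chi)$. It is equivariant under $N_G(T)\cap G_u$. Let $s'_u$ be the unique Lie algebra splitting over the semisimple algebra $[\fg_u,\fg_u]$. A coroot of $\fg_u$ has only one lift that is negated by the corresponding reflection, so $s_u$ and $s'_u$ agree on coroots. Together they therefore define a splitting over $\fg_u$, which we again call $s_u$.

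The preimage of the centre of $\fg_u$ is a nilpotent ideal in the compact Lie algebra $\widetilde\fg_u$, so it is central. Hence $s_u$ is equivariant under $G_u^0$. This group and $N_G(T)\cap G_u$ generate $G_u$. Since $d$ is $W$-equivariant, conjugation now defines $s_g$ unambiguously for all $g\in G$.

By equivariance, it suffices to check \eqref{eq:local} for $g=u\in T$ and $v\in\ft$. The equation then says that two equivariant splittings over $\fg_{u\exp v}$ are equal. They agree on $\ft$ by the choice of $d$, and every element of $\fg_{u\exp v}$ is conjugate into $\ft$ under $G_{u\exp v}$.
\end{proof}

We fix this $d$ and this splitting. Suppose that $f\colon X\to G$ is a $G$-map, and pull back the twisting and the splitting along $f$. By Lemma \ref{positive}, an equivariant flow $(x,\xi)\mapsto(x_t,\xi)$ on $\cL X$ is a shift provided that
\begin{equation}\label{eq:f}
f(x_t)=f(x)\exp(t\xi).
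\end{equation}

Nilpotency enters only through the next lemma. Rigidity statements of this kind go back to Lubotzky and Magid \cite{LM}; see also \cite{BS}.

\begin{lemma}\label{rank}
If $\Gamma$ is a finitely generated nilpotent group, then the rank of the centralizer $G_\rho$ is a locally constant function of $\rho\in\Hom(\Gamma,G)$.
\end{lemma}

\begin{proof}
First, $H^1(\Gamma;V)=0$ for every non-trivial irreducible orthogonal representation $V$. Indeed, if a central element $z$ acts non-trivially, then $z-1$ is invertible on $V$ and zero on cohomology. If the centre $Z(\Gamma)$ acts trivially, then $\Hom(Z(\Gamma),V)^\Gamma=0$, so $H^1(\Gamma;V)\cong H^1(\Gamma/Z(\Gamma);V)$ and we use induction on the class.

Fix $\rho$, put $H=G_\rho$, and let $Q$ be the closure of $\rho(\Gamma)$. The group $Q$ is nilpotent, so its adjoint action is unipotent. It is also orthogonal, and hence trivial. So $Q^0\subset H$, and the closed subgroup $M=QH$ has identity component $H^0$.

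Let $\Gamma$ act on $G/M$ through $\rho$. The base point is fixed, and its tangent representation $\fg/\fh$ has no trivial summand. Hence $H^1(\Gamma;\fg/\fh)=0$. Stowe's theorem \cite{Stowe} says that under this hypothesis every nearby action has a nearby fixed point. So any $\rho'$ close to $\rho$ takes values in $M$, after conjugation by an element close to $1$.

Then $\rho$ and $\rho'$ agree modulo $H^0$. Since $H^0$ commutes with $\rho(\Gamma)$, the formula $h(a)=\rho(a)^{-1}\rho'(a)$ defines a homomorphism $\Gamma\to H^0$. It sends a fixed set of generators $a_i$ close to $1$.

We claim that $h(\Gamma)$ is abelian. Otherwise the last non-trivial term of its descending central series is generated by iterated commutators of the $h(a_i)$, of length at least $2$ and at most the class of $\Gamma$. These commutators are close to $1$ and central in $h(\Gamma)$. Embed $G$ in $U(N)$. On each irreducible summand of $\C^N$ under $h(\Gamma)$, they act as scalars of determinant $1$, that is, as roots of unity of order at most $N$. So they are trivial, a contradiction.

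The small logarithms of the $h(a_i)$ therefore commute, and $h(\Gamma)$ lies in a maximal torus of $H$. This torus centralizes $\rho'$, so the rank of $G_{\rho'}$ is at least that of $H$. The opposite inequality follows from the slice theorem.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated nilpotent group, and let $\gamma\in\Gamma$ have infinite order in the abelianization. For every compact connected Lie group $G$ and every positive twisting $\tau$,
\[K_G^{\tau+*}(\Hom(\Gamma,G))\cong K_\flat^*(\Hom(\Gamma\times\R,G)).\]
\end{theorem}

\begin{proof}
Let $X=\Hom(\Gamma,G)$ and $f(\rho)=\rho(\gamma)$. The space $X$ has finitely many orbit types, being a subspace of a compact $G$-manifold, and $\cL X=\Hom(\Gamma\times\R,G)$. Choose a homomorphism $\chi\colon\Gamma\to\R$ with $\chi(\gamma)=1$, and for $\xi\in\fg_\rho$ put
\[\rho_t(a)=\rho(a)\exp(t\chi(a)\xi).\]
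This defines an equivariant flow on $\cL X$ that satisfies \eqref{eq:f}. Now apply Lemma \ref{rank} and Proposition \ref{key}.
\end{proof}

\begin{remark}
For an arbitrary finitely generated $\Gamma$, the same proof applies to each of the locally closed subspaces of $\Hom(\Gamma,G)$ on which the rank of the centralizer is fixed.
\end{remark}

\section{Inertia spaces and commuting $n$-tuples}

In this section $\pi_1(G)$ is torsion-free and $\tau$ is positive. We use the following facts \cite{Borel}. In a compact connected group with torsion-free fundamental group, the centralizer of an element is connected. The centralizer of a Lie algebra element $\xi$ is connected and again has torsion-free fundamental group. Consequently the centralizer of a commuting pair $(g,\xi)$ is connected.

Let $T_\tau\subset T$ be the image of $d^{-1}(0)\subset\mathcal T$. It is a $W$-stable coset of the finite group $\exp(P)\cong P/\pi_1(T)$. If $G$ is simply connected, then $\widetilde G_1\cong G\times U(1)$. The trivial character of $T$ is then a $W$-fixed point of $\mathcal T$ over $1$, so $d$ vanishes on it and $T_\tau=\exp(P)$. This is the set described in the introduction.

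\begin{prop}\label{sum}
Let $Y$ be a $G$-space with connected stabilizers of maximal rank. Then
\[K_G^{\tau+*}(\Lambda Y)\cong\bigoplus_{u\in T_\tau/W}K^*_\flat(\cL(Y^u)),\]
where $Y^u$ is viewed as a $G_u$-space with the trivial twisting and splitting.
\end{prop}

\begin{proof}
Every element of $G_y$ lies in a maximal torus of $G_y$, so all stabilizers of $X=\Lambda Y$ have maximal rank. The flow $(g,y,\xi)\mapsto(g\exp(t\xi),y,\xi)$ satisfies \eqref{eq:f}. So $K_G^{\tau+*}(X)\cong K^*_\flat(\cL X)$ by Proposition \ref{key}.

Suppose that there is a flat representation at $(g,y,\xi)$. After conjugating, the stabilizer of this point contains $T$, so $g\in T$. Restricting the representation to $\widetilde T_g$ shows that $g\in T_\tau$. Hence $(\cL X)^\flat$ lies over the closed subspace
\[\bigsqcup_{u\in T_\tau/W}G\times_{G_u}\cL(Y^u)\subset\cL X.\]
Over $\cL(Y^u)$ the twisting is the constant bundle $\mathbb K(\cH_u)$. The group $G_u$ is connected and $\widetilde T_u$ has a character of weight $0$. So $\widetilde G_u$ has an irreducible representation with extreme weight $0$, that is, a flat character. Dividing by this character identifies the twisting and the splitting over $\cL(Y^u)$ with the trivial ones.
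\end{proof}

\begin{theorem}\label{inertia}
Suppose that $\pi_1(G)$ is torsion-free and $\tau$ is positive. Let $Y$ be a $G$-space whose stabilizers are connected, of maximal rank, and have torsion-free fundamental group. Then
\[K_G^{\tau+*}(\Lambda Y)\cong K^*\big((T_\tau\times Y^T\times\ft)/W\big).\]
In particular, if $G$ is a product of groups $U(m)$, $SU(m)$ and $Sp(m)$, then for all $n\geq1$
\[K_G^{\tau+*}(\Hom(\Z^n,G))\cong\bigoplus_{u\in T_\tau/W}K^*\big((T^{n-1}\times\ft)/W_u\big).\]
\end{theorem}

\begin{proof}
The stabilizer of $(y,\xi)\in\cL(Y^u)$ is the centralizer of $(u,\xi)$ in $G_y$, so it is connected. By Lemma \ref{corner} with $D=1$, the summand for $u$ in Proposition \ref{sum} is $K^*(\cL(Y^u)/G_u)$.

All these stabilizers have maximal rank. By the conjugacy of maximal tori, each orbit meets the $T$-fixed set $Y^T\times\ft$ in exactly one $W_u$-orbit. The bijection $(Y^T\times\ft)/W_u\to\cL(Y^u)/G_u$ is continuous and proper, so it is a homeomorphism. This gives the first formula.

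For the second, take $Y=\Hom(\Z^{n-1},G)$, so that the twisting is pulled back along the first coordinate and $Y^T=T^{n-1}$. Simultaneous diagonalization shows that the stabilizers are products of groups of the forms $U(j)$, $Sp(j)$ and $S(U(j_1)\times\cdots\times U(j_l))$. They satisfy the hypotheses.
\end{proof}

\begin{remark}
Let $Y$ be a point. If $W_u\neq1$, then $\ft/W_u$ is homeomorphic to a closed half-space and has no $K$-theory. So $K_G^{\tau+*}(G)$ is free on the regular orbits in $T_\tau$ and is concentrated in degree $\dim T$. This agrees with \cite{FHT}.
\end{remark}

Adem, Cantarero and G\'omez consider a simple simply connected group $G$, a level $k\neq0$, and a compact $G$-CW complex $Y$ that has a fixed point and has stabilizers as in Theorem \ref{inertia}. They conjecture that the Segal spectral sequence for $K_G^{\tau+*}(\Lambda Y)\otimes\Q$ always collapses at $E_2$ \cite[\S1]{ACG}.

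\begin{corl}\label{collapse}
The collapse conjecture of Adem, Cantarero and G\'omez is true.
\end{corl}

\begin{proof}
Using the involution $(g,y)\mapsto(g^{-1},y)$, we may assume that $k>0$. By \cite[Theorem B]{ACG}, the odd rows of $E_2$ vanish, and each even row is
\[\big[H^{*-\dim T}(Y^T;\Q)\otimes\textnormal{sgn}\otimes\Q[P/\pi_1(T)]\big]^W.\]
(The last factor is written there as a quotient of $R(T)\otimes\Q$.) We have $P/\pi_1(T)\cong T_\tau$ as $W$-sets, and $H_c^*(\ft;\Q)$ is the sign representation in degree $\dim T$. So the row is $H_c^*((T_\tau\times Y^T\times\ft)/W;\Q)$. By Theorem \ref{inertia} and the Chern character, it has the same finite dimension as the $\Z/2$-graded abutment. As the spectral sequence is $2$-periodic, all differentials vanish.
\end{proof}

\subsection{The groups $U(m)$ and $SU(2)$}

Write $\SP^m(N)=N^m/\Sigma_m$. For a based space $N$, write $\overline{\SP}^m(N)=N^{\wedge m}/\Sigma_m$.

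\begin{corl}\label{unitary}
Let $\tau$ be a twisting on $U(m)$ whose form $b$ is $k>0$ times the standard form on $\pi_1(T)=\Z^m$. Let $N$ be the disjoint union of $k$ copies of $(S^1)^{n-1}\times\R$. Then
\[K_{U(m)}^{\tau+*}(\Hom(\Z^n,U(m)))\cong K^*(\SP^m(N)).\]
This group has $p$-torsion if and only if $n\geq3$ and $p\leq m$.
\end{corl}

\begin{proof}
A $W$-stable coset of $\exp(P)$ has the form $\{u\mid u_1^k=\cdots=u_m^k=c\}$. So $T_\tau\times T^{n-1}\times\ft\cong N^m$, and Theorem \ref{inertia} gives the formula. If $p>m$, the $p$-localization of this group is the $\Sigma_m$-invariant part of $K^*(N^m)_{(p)}$, which is torsion-free.

The one-point compactification of $\SP^m(N)$ is $\overline{\SP}^m(N^+)$. The space $N^+$ is homotopy equivalent to a wedge of spheres, in which exactly the dimensions $1,\ldots,n$ occur. So $\overline{\SP}^m(N^+)$ is equivalent to a wedge of smash products of spaces $\overline{\SP}^j(S^a)$ with $1\leq a\leq n$. Now $\overline{\SP}^j(S^1)$ is contractible for $j\geq2$, and $\overline{\SP}^j(S^2)=S^{2j}$. So there is no torsion for $n\leq2$.

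If $n\geq3$ and $p\leq m$, one of the wedge summands is $\overline{\SP}^p(S^3)\wedge S^{2(m-p)}$. The reduced $p$-local homology of $\overline{\SP}^p(S^3)$ is a single $\Z/p$, in degree $2p+1$ \cite{Nakaoka,Milgram}. So this summand contributes a copy of $\Z/p$.
\end{proof}

Next we return to the spaces of \cite{AV}. Let $F_n/\Gamma_n^{q+1}$ be the free nilpotent group of class $q\geq2$ on $n$ generators. By \cite[Corollary 1]{AV}, $\Hom(F_n/\Gamma_n^{q+1},SU(2))$ is the disjoint union of $\Hom(\Z^n,SU(2))$ and
\[C=\frac{2^{n-2}(2^n-1)(2^{n-1}-1)}{3}+2^{2n-3}(2^n-1)(2^{(q-2)(n-1)}-1)\]
orbits of type $SU(2)/\{\pm I\}$.

\begin{corl}\label{su2}
Let $n,q\geq2$, and give $X=\Hom(F_n/\Gamma_n^{q+1},SU(2))$ the twisting of level $k>0$ pulled back along the first generator. Then
\begin{align*}
K_{SU(2)}^{\tau+0}(X)&\cong\Z^{(k+1)2^{n-2}+2C},\\
K_{SU(2)}^{\tau+1}(X)&\cong\Z^{(k-1)2^{n-2}}\oplus\bigoplus_{j=2}^{n-1}\big(\Z/2^{\lfloor j/2\rfloor}\big)^{2\binom{n-1}{j}}.
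\end{align*}
\end{corl}

\begin{proof}
Each orbit $SU(2)/\{\pm I\}$ contributes $\Z^2$ in even degree. For the commuting tuples we use Theorem \ref{inertia}. The set $T_\tau$ is cyclic of order $2k$. It has $k-1$ free $W$-orbits, and each contributes $K^*(T^{n-1}\times\R)$, which is $\Z^{2^{n-2}}$ in each degree.

The two fixed points each contribute $K^*((T^{n-1}\times\R)/W)$. The circle $T$ is the one-point compactification of the sign representation. So, after one suspension, $(T^{n-1}\times\R)^+$ splits equivariantly into $\binom{n-1}{j}$ copies of $(\R^{j+1})^+$ for each $0\leq j\leq n-1$, with $W$ acting by $-1$. The orbit space of $(\R^{j+1})^+$ is the suspension of $\RP^j$. It contributes $\Z/2^{\lfloor j/2\rfloor}$ in odd degree, and $\Z$ in even degree when $j$ is odd.
\end{proof}

\subsection{Commuting pairs in simply connected groups}

Let $\alpha_1,\ldots,\alpha_r$ be the simple roots of a simple group, and let $\alpha_0$ be the negative of the highest root. The comarks are the positive integers $a_i$ with $a_0=1$ and $\sum a_i\alpha_i^\vee=0$.

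\begin{theorem}\label{pairs}
Let $G$ be simple and simply connected of rank $r$, with comarks $a_0=1,a_1,\ldots,a_r$, and let $\tau$ have level $k>0$. Then $K_G^{\tau+*}(\Hom(\Z^2,G))$ is free abelian of total rank
\[\sum_{\lambda}2^{|I(\lambda)|-1}\gcd\{a_i\mid i\in I(\lambda)\},\]
where $\lambda$ runs through the solutions of $\sum_{i=0}^r a_i\lambda_i=k$ in non-negative integers, and $I(\lambda)=\{i\mid\lambda_i\neq0\}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{sum} to $Y=G$. The orbits in $T_\tau$ correspond to the weights in the closed fundamental alcove dilated by $k$. Their affine Dynkin labels are the tuples $\lambda$ in the statement.

Fix such a tuple, let $u$ be the corresponding element, and put $L=G_u$ and $I=I(\lambda)$. The simple roots of $L$ are the $\alpha_i$ with $i\notin I$. The lattice $\pi_1(T)$ is generated by $\alpha_0^\vee,\ldots,\alpha_r^\vee$ with the single relation above. Hence
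\[\pi_1(L)\cong\Z^I/\langle(a_i)_{i\in I}\rangle\cong\Z^e\oplus D,\]
where $e=|I|-1$ and $D$ is cyclic of order $\gcd\{a_i\mid i\in I\}$. We have $Y^u=L$, so it remains to show that $K_\flat^*(\cL L)$ is free of rank $2^e|D|$.

Let $\overline L\to L$ be the covering with fundamental group $\Z^e$, and let $\overline T$ be its maximal torus. The derived group of $\overline L$ is the universal cover of that of $L$, whose fundamental group is $D$. So the kernel of $\overline L\to L$ is a copy of $D$ inside $[\overline L,\overline L]$.

Let $L\times D$ act on $\cL\overline L$, with $L$ acting by conjugation and $D$ by translation of the first coordinate. The action of $D$ is free, with quotient $\cL L$. So the two crossed products are Morita equivalent, and the equivalence identifies stabilizers and their flat representations. The $L$-stabilizers on $\cL\overline L$ are connected, since they are images of centralizers of commuting pairs $(g,\xi)$ in $\overline L$. Lemma \ref{corner} now gives
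\[K_\flat^*(\cL L)\cong K_D^*(\cL\overline L/L)=K_D^*\big((\overline T\times\ft)/W_u\big).\]

The space $\overline T\times\ft$ is the complexification of $\overline T$. Its quotient by $W_u$ is therefore the variety with coordinate ring $R(\overline L)\otimes\C$. As $[\overline L,\overline L]$ is simply connected, $R(\overline L)$ is a polynomial ring on $r-e$ irreducible characters, tensored with a Laurent ring on $e$ one-dimensional characters \cite{Steinberg}. So the quotient is $\C^{r-e}\times(\C^\times)^e$.

The group $D$ acts linearly on the first factor, because it is central. It acts trivially on the second, because it lies in the derived group. By the Thom isomorphism,
\[K_\flat^*(\cL L)\cong R(D)\otimes K^*((\C^\times)^e),\]
which is free of rank $2^e|D|$.
\end{proof}

\section{$K$-theory and cohomology of commuting varieties}

We end with $C_n(\fg)=\{(\xi_1,\ldots,\xi_n)\in\fg^n\mid[\xi_i,\xi_j]=0\}$. Its stabilizers are centralizers of tori, so they are connected and of maximal rank. In any given degree, $H^*_{G,c}(X)$ means $H^*_c(E\times_GX)$ for a sufficiently highly connected compact free $G$-manifold $E$.

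\begin{theorem}\label{variety}
Let $n\geq1$.
\begin{enumerate}
\item For every compact connected Lie group $G$, $K_G^*(C_n(\fg))\cong\bigoplus_\lambda K^*(\ft^n/W_\lambda)$, where $\lambda$ runs through the dominant weights.
\item For $G=U(m)$, the equivariant cohomology with compact supports is
\[H^*_{G,c}(C_n(\fg);\Z)\cong\bigoplus_{\lambda_1\geq\cdots\geq\lambda_m\geq0}H_c^{*-2\sum\lambda_i}(\ft^n/W_\lambda;\Z).\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose an invariant inner product and give $X=C_n(\fg)$ the trivial twisting. At $(\xi_1,\ldots,\xi_n)$, take the splitting for which $\dot\sigma$ is the usual infinitesimal representation plus $\langle\xi_1,\cdot\,\rangle$. Then \eqref{eq:local} holds, with $\eta$ equal to the change in $\xi_1$. The flow that replaces $\xi_1$ by $\xi_1+t\xi$ is a shift. So $K^*_G(X)\cong K_\flat^*(\cL X)$ by Proposition \ref{key}.

Suppose that a point of $\cL X$ fixed by $T$ carries a flat representation. Restricting to $T$ shows that $\xi_1\in P$. Hence $(\cL X)^\flat$ lies over the closed subspace
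\[\bigsqcup_{\lambda\text{ dominant}}G\times_{G_\lambda}C_n(\fg_\lambda),\]
where $\xi_1=\lambda$ and the $n$ remaining coordinates are $\xi_2,\ldots,\xi_n,\xi$. The weight $-\lambda$ extends to a character of $G_\lambda$, and dividing by it makes the splitting trivial. By Lemma \ref{corner}, the term for $\lambda$ is the $K$-theory of $C_n(\fg_\lambda)/G_\lambda\cong\ft^n/W_\lambda$.

\medskip
(2) Here we write down the isomorphism. Identify $\fg$ with the Hermitian matrices. For an integer sequence $\lambda$ as in the statement, let $X_\lambda\subset X$ be the open set on which the $i$-th largest eigenvalue of $\xi_1$ differs from $\lambda_i$ by less than $1/3$, for every $i$. These sets are disjoint, and $X_\lambda/G\cong\ft^n/W_\lambda$.

Over $X_\lambda$, the eigenspaces of $\xi_1$ with eigenvalue near an integer $j$ form an equivariant vector bundle $V_j$. Put $e_\lambda=\prod_jc_{\textnormal{top}}(V_j)^j$, a class of degree $2\sum\lambda_i$. Pulling back from the orbit space, multiplying by $e_\lambda$ and extending by zero defines
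\[\theta\colon\bigoplus_\lambda H_c^{*-2\sum\lambda_i}(X_\lambda/G)\to H^*_{G,c}(X).\]

Let $X\to C_{n-1}(\fg)$ forget $\xi_1$. The same construction applies over any locally closed invariant subset of $C_{n-1}(\fg)$. It commutes with the long exact sequences for a closed subset and its complement. The orbit space $C_{n-1}(\fg)/G=\SP^m(\R^{n-1})$ has a finite stratification by open cells, obtained by ordering points lexicographically. Over each cell, $C_{n-1}(\fg)$ is the product of the cell with an orbit $G/H$, where $H=U(m_1)\times\cdots\times U(m_l)$. By the five lemma, it suffices to show that $\theta$ is an isomorphism over one such orbit.

The preimage of $G/H$ is $G\times_H\fh$. Integration over $\fh$ identifies the target of $\theta$ with $H^*(BH)$. The source is the sum of the groups $H_c^*(\square_\mu/(W_H)_\mu)$. Here $W_H$ is the Weyl group of $H$, $\mu$ runs through the $W_H$-orbits in $\Z_{\geq0}^m$, and $\square_\mu\subset\ft$ is the open cube of side $2/3$ centred at $\mu$.

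If $(W_H)_\mu\neq1$, the quotient is homeomorphic to a closed half-space and contributes nothing. Otherwise we may take $\mu$ strictly decreasing in each block, and it contributes $\Z$. The corresponding open subset of $\fh$ is $H/T\times\square_\mu$. On it, $e_\lambda$ is the monomial $x^\mu\in H^*(BT)=\Z[x_1,\ldots,x_m]$. So $\theta$ sends the generator to
\[\pm\int_{H/T}x^\mu=\pm\frac{\sum_{w\in W_H}\textnormal{sgn}(w)\,x^{w\mu}}{\prod_{\alpha>0}\alpha},\]
where $\alpha$ runs through the positive roots of $H$. Up to sign, these are exactly the products of Schur polynomials, one for each block. They form a $\Z$-basis of $H^*(BH)$.
\end{proof}

\begin{remark}
For $U(m)$, each $\ft^n/W_\lambda$ is a product of spaces $\SP^j(\R^n)$. Their compactly supported cohomology is known from the homology of symmetric products of spheres \cite{Nakaoka,Milgram}. So part (2) determines these equivariant cohomology groups for all $n$ and $m$, at all primes. The compactified commuting varieties are the building blocks of the stable splitting of $\Hom(\Z^n,U(m))$ in \cite{AGG}, which holds after inverting $m!$.
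\end{remark}

\end{document}
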